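# A short proof of the existence of smooth rotating solutions of the SQG equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro, Córdoba and Gómez-Serrano constructed the first nontrivial global smooth solutions of the inviscid surface quasi-geostrophic equation by a long computer-assisted bifurcation argument. We give a short proof by hand. We rewrite the problem as $N(h)=\lambda h$, where $N$ loses no derivatives, and replace all the numerical work by the inequality $3<\sqrt{10}$. The proof covers every symmetry $m\ge2$ and every smooth nonincreasing profile whose transition layer meets an explicit thinness condition.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$, and write $x=re^{i\alpha}$, $x^\perp=ix$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The inviscid SQG equation is

$$
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=-\nabla^\perp K\theta,\qquad K\theta(x)=\frac1{2\pi}\int_{\mathbb R^2}\frac{\theta(y)}{|x-y|}\,dy. \tag{1}
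$$

A rotating function $\theta(x,t)=\Theta(e^{-i\lambda t}x)$ solves (1) for all time if and only if

$$
\nabla^\perp\Big(K\Theta+\frac\lambda2|x|^2\Big)\cdot\nabla\Theta=0. \tag{2}
$$

### Known results

Castro, Córdoba and Gómez-Serrano [1, Theorem 1.1] proved that (1) has a nontrivial global smooth solution of finite energy. They fix a profile $f$ with $f'$ supported in $[b,1]$, and write the level curves $\{\Theta=f(\rho)\}$ as $z(\alpha,\rho)=R(\alpha,\rho)e^{i\alpha}$. Equation (2) then becomes

$$
\lambda\, z\cdot z_\alpha+z_\alpha^\perp\cdot\frac1{2\pi}\int_b^1\!\int_{-\pi}^{\pi}\frac{f'(\rho')\,z_\alpha(\alpha',\rho')}{|z(\alpha,\rho)-z(\alpha',\rho')|}\,d\alpha'\,d\rho'=0. \tag{3}
$$

The left side is $R$ times the functional $F[R,\lambda]$ of [1, §2]. Their main theorem [1, §3] concerns $b=0.95$ and one explicit $f$. It states that a branch of nontrivial 3-fold symmetric solutions of (3) bifurcates from $R=\rho$ at some $\lambda=\lambda_3$. The branch lies in a Sobolev space $H^{4,3}$ into which $C^4(\mathbb T\times[b,1])$ embeds. Their proof uses singular integral estimates, the analysis of a non-symmetric operator and its adjoint, expansions of elliptic integrals, and interval arithmetic. I know of no other proof of this bifurcation theorem.

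The bare existence statement has several later proofs, which produce different solutions. The simplest that I know is the construction of travelling waves by Gravejat and Smets [2]. It uses minimization on a Nehari manifold, Steiner symmetrization, a compactness lemma in $\dot H^{1/2}$, and regularity and decay estimates. Other constructions give:

- rotating and travelling configurations of several vortices [3, 4];
- rotating solutions near the infinite-energy state $\theta=|x|$ [5];
- solutions that converge to an unstable vortex [6];
- nonradial stationary solutions [7].

### The result

**Theorem 1.** *Let $m,k\ge2$ be integers, and let $b\in(0,1)$ satisfy*

$$
m<(1-b^2)^{-b}. \tag{4}
$$

*Let $f\in C^{k+1}([0,\infty))$ be nonincreasing, equal to a positive constant on $[0,b]$, and zero on $[1,\infty)$. Then there is a continuous curve*

$$
(-\xi_0,\xi_0)\ni\xi\longmapsto(\lambda_\xi,\Theta_\xi,R_\xi)\in(0,\infty)\times C^k_c(\mathbb R^2)\times C^k(\mathbb T\times[b,1]),
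$$

*with $\Theta_0=f(|x|)$ and $R_0=\rho$, such that $\Theta_\xi$ and $R_\xi$ are even and $2\pi/m$-periodic in $\alpha$ and the following hold.*

**(a)** *The function $\Theta_\xi(e^{-i\lambda_\xi t}x)$ is a global classical solution of (1) with finite energy. For $\xi\ne0$ it is neither radial nor stationary.*

**(b)** *We have $\Theta_\xi(R_\xi e^{i\alpha})=f(\rho)$ and $\partial_\rho R_\xi>0$. The pair $(R_\xi,\lambda_\xi)$ solves (3), and for some function $B>0$,*

$$
R_\xi=\rho+\xi\,\rho^{-1}B(\rho)\cos m\alpha+o(\xi)\quad\text{in }C^k .
$$

**(c)** *If $f\in C^\infty$, then $\Theta_\xi\in C_c^\infty(\mathbb R^2)$.*

For each $m$, condition (4) holds when $b$ is close to $1$.

**The theorems of [1] are a special case.** There $a=0.05$, $\beta=2^{-8}$, $b=1-a$ and $f(1)=0$, and on $[b,1]$

$$
f'(\rho)=-\frac1a\,S\Big(\min\Big\{1,\frac{2(\rho-b)}{a\beta},\frac{2(1-\rho)}{a\beta}\Big\}\Big),\qquad S(\tau)=630\int_0^\tau\sigma^4(1-\sigma)^4\,d\sigma .
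$$

Since $S'$ vanishes to fourth order at $0$ and $1$, the extension of $f$ by constants is $C^5$. Moreover,

$$
(1-b^2)^{-b}=(400/39)^{0.95}>\sqrt{10}>3 .
$$

So Theorem 1 applies with $m=3$ and $k=4$. Part (b) gives the main theorem of [1], and part (a) gives its Theorem 1.1.

### What is new

The contribution is the proof, together with the explicit criterion (4). There are three points.

1. Write $K\Theta_0=\psi(r)$. We ask that $\Theta=f(\rho)$ and $K\Theta+\lambda r^2/2=\psi(\rho)+\lambda\rho^2/2$ for an unknown function $\rho(x)$. With $\rho^2=r^2-2h$, this reads $\psi(\rho)-K[f(\rho)]=\lambda h$. The unknown does not enter the singular kernel, and the linearization is symmetric for a natural weight.
2. Translation invariance gives an exact zero mode. Its radial part is a test function that places an eigenvalue below the essential spectrum, whatever the shape of $f$.
3. We are free to modify $\psi$ in the equation above. A linear correction removes the radial modes, so they need no spectral analysis.

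Several ingredients are borrowed. Making $\Theta$ and the relative stream function functionally dependent is classical. Choosing that dependence so that a fixed radial profile is a solution for every $\lambda$ is done for the Euler equation in [8, 9]. The comparison of angular modes through positivity of their kernels appears in [1], and the simplicity argument is that of Perron and Frobenius.

No result of these papers is used. Beyond textbook analysis, we need the following two theorems.

**Weyl's theorem** [10, §XIII.4]. *Let $M$ and $C$ be bounded self-adjoint operators, with $M\ge\kappa$ and $C$ compact. Then every point of the spectrum of $M+C$ below $\kappa$ is an eigenvalue.*

**The Crandall–Rabinowitz theorem** [11, Theorem 1.7, applied to $N(h)-\lambda h$]. *Let $X$ be a Banach space, and let $N$ be a $C^1$ map from a neighbourhood of $0\in X$ to $X$, with $N(0)=0$. Suppose that $T=N'(0)-\lambda_0$ is Fredholm of index zero, that $\ker T=\mathbb R\varphi$, and that $\varphi\notin\operatorname{ran}T$. Then $N(h)=\lambda h$ has a continuous curve of solutions $(\lambda_\xi,h_\xi)$ through $(\lambda_0,0)$, with $h_\xi=\xi\varphi+o(\xi)$.*

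## 2. The eigenvalue

Multiplying $f$, $\Theta$ and $\lambda$ by one positive constant preserves (2) and (3), so we assume $f(0)=1$. Put

$$
\omega=-\frac{\psi'(r)}r,\qquad w=-\frac{f'(r)}r\ge0,\qquad d\mu(s)=-f'(s)\,ds,\qquad Lh=\omega h-K(wh).
$$

Since $K$ commutes with derivatives, $\psi\in C^{k+1}$ and $\omega,w\in C^k$ for $r>0$. The measure $\mu$ is a probability measure on $[b,1]$ with bounded density. In polar coordinates, $L(g(r)\cos n\alpha)=(L_ng)(r)\cos n\alpha$, where

$$
L_ng(r)=\omega(r)g(r)-\int K_n(r,s)g(s)\,d\mu(s),\qquad K_n(r,s)=\frac1\pi\int_0^\pi\frac{\cos n\alpha}{|r-se^{i\alpha}|}\,d\alpha .
$$

Differentiating $\psi(|x|)=K\Theta_0$ in $x_1$ gives $\omega x_1=K(wx_1)$. In other words,

$$
L_1r=0. \tag{5}
$$

**Lemma 2.** *For distinct $r,s\in[b,1]$, the sequence $K_n(r,s)$ is strictly decreasing in $n$. Each $K_n$ is bounded below by a positive constant, and*

$$
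\frac1\pi\log\frac1{1-b^2}\le\min(r,s)\,K_1(r,s)\le\frac12\log\frac1{|r-s|}, \tag{6}
$$

$$
K_1(r,s)-K_m(r,s)\le\frac{\log m}{\pi b}. \tag{7}
$$

*Proof.* Let $t=\min(r,s)/\max(r,s)\in[b,1)$. Write $(1-\zeta)^{-1/2}=\sum c_j\zeta^j$, so that $c_0=1$ and $c_{j+1}=\frac{2j+1}{2j+2}c_j$. Multiplying the series for $\zeta=te^{i\alpha}$ and $\zeta=te^{-i\alpha}$ gives the classical expansion

$$
K_n(r,s)=\frac1{\max(r,s)}\sum_{j\ge0}c_jc_{j+n}\,t^{2j+n}.
$$

This is strictly decreasing in $n$, and it is at least $c_nb^n$.

The sequence $(j+1)c_jc_{j+1}$ starts at $1/2$ and has consecutive ratios $\frac{(2j+1)(2j+3)}{(2j+2)^2}$. By Wallis' product it decreases to $1/\pi$. Hence $\min(r,s)K_1=\sum c_jc_{j+1}t^{2j+2}$ lies between $\frac1\pi\log\frac1{1-t^2}$ and $\frac12\log\frac1{1-t^2}$. As $|r-s|\le1-t^2\le1-b^2$, this proves (6).

The function

$$
q(\alpha)=\frac{2\sin(\alpha/2)}{|r-se^{i\alpha}|}=\frac{2\sin(\alpha/2)}{\sqrt{(r-s)^2+4rs\sin^2(\alpha/2)}}
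$$

increases on $[0,\pi]$ from $0$ to $2/(r+s)\le1/b$. With $\nu=n+\frac12$, an integration by parts gives

$$
K_n-K_{n+1}=\frac1\pi\int_0^\pi q\sin\nu\alpha\,d\alpha=\frac1{\pi\nu}\int_0^\pi q'\cos\nu\alpha\,d\alpha\le\frac1{\pi b\nu}\le\frac1{\pi b}\log\frac{n+1}n .
$$

Summing over $1\le n<m$ proves (7). $\square$

By Lemma 2, for $n\ge1$ the symmetric kernel $K_n$ is square integrable for $\mu\otimes\mu$. So on the real space $L^2(\mu)$, the operator $L_n$ is a compact self-adjoint perturbation of multiplication by $\omega$. Let $\lambda_0$ be the bottom of the spectrum of $L_m$.

**Lemma 3.** *We have $0<\lambda_0<\min_{[b,1]}\omega$. The kernel of $L_m-\lambda_0$ is spanned by a nonzero function $g_0\ge0$. For $n>m$, the operator $L_n-\lambda_0$ is injective.*

*Proof.* By (5), (7) and the Cauchy–Schwarz inequality,

$$
\langle L_mr,r\rangle=\iint(K_1-K_m)\,rs\,d\mu\,d\mu\le\frac{\log m}{\pi b}\,\langle r,r\rangle .
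$$

Using in turn this bound, (4), (6) and (5), we get for $r\in[b,1]$

$$
\lambda_0\le\frac{\log m}{\pi b}<\frac1\pi\log\frac1{1-b^2}\le\int\frac sr\,K_1(r,s)\,d\mu(s)=\omega(r).
$$

By Weyl's theorem, $\lambda_0$ is an eigenvalue of $L_m$.

Suppose that $L_ng=\lambda_0g$ with $n\ge m$ and $g\ne0$. By the definition of $\lambda_0$,

$$
0\ge\langle L_ng,g\rangle-\langle L_m|g|,|g|\rangle=\iint\big(K_m\,|g(r)g(s)|-K_n\,g(r)g(s)\big)\,d\mu\,d\mu .
$$

The integrand is nonnegative, so it vanishes almost everywhere. By Lemma 2, this forces $n=m$ and $g$ to have one sign. Thus $g\mapsto\int g\,d\mu$ is injective on the eigenspace, which is therefore spanned by a single $g_0\ge0$.

Finally, $\lambda_0\langle g_0,r\rangle=\langle g_0,(L_m-L_1)r\rangle>0$, since $K_1>K_m$. $\square$

## 3. The bifurcation

Fix $\delta\in(0,b/3)$ such that $\omega>\lambda_0$ on $J=[b-3\delta,1+3\delta]$. Let

$$
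A=\{b-2\delta\le|x|\le1+2\delta\},\qquad X=\{h\in C^k(A): h\text{ is even and }2\pi/m\text{-periodic in }\alpha\}.
$$

Products $wh$ are extended by zero outside $A$. Let $\Pi$ denote averaging in $\alpha$.

Let $K^\varepsilon$ be convolution with the smooth function $\frac1{2\pi}(|x|^2+\varepsilon^2)^{-1/2}$. The kernel of $K-K^\varepsilon$ is positive and has integral $\varepsilon$. Hence $h\mapsto(K-K^\varepsilon)(wh)$ has norm $O(\varepsilon)$ both on $X$ and on $L^2(A)$. Fix $\varepsilon>0$ so small that

$$
Dh=(\omega-\lambda_0)h-(K-K^\varepsilon)(wh)
$$

is invertible on both spaces. Put

$$
Qh=\Pi K^\varepsilon(wh)=K^\varepsilon(w\,\Pi h).
$$

This is the correction that will remove the radial modes. Viewing $Qh$ as a function of the radius, we have a bounded linear map $Q:X\to C^{k+1}(J)$.

### The nonlinear map

For $h$ in a small ball about $0$ in $X$, the function

$$
\rho_h=\sqrt{r^2-2h}
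$$

satisfies $|\rho_h-r|<\delta$ and $\partial_r\rho_h>0$ on $A$. Let $\Theta[h]$ equal $f(\rho_h)$ on $A$ and $\Theta_0$ elsewhere. The two expressions agree when $r\notin[b-\delta,1+\delta]$, so $\Theta[h]\in C_c^k(\mathbb R^2)$. Define

$$
N(h)=(\psi+Qh)\circ\rho_h-K\Theta[h]\ \in X .
$$

Then $N(0)=0$, and $N(h)=\lambda h$ is equivalent to

$$
K\Theta[h]+\frac\lambda2r^2=G(\rho_h)\ \text{ on }A,\qquad\text{where } G(\rho)=\psi(\rho)+Qh(\rho)+\frac\lambda2\rho^2. \tag{8}
$$

We check that $N$ is $C^1$. Let $V=\{v\in C^k(A):v(A)\subset\operatorname{int}J\}$. By the chain rule and uniform continuity, $(p,v)\mapsto p\circ v$ is continuous from $C^k(J)\times V$ to $C^k(A)$. It is linear in $p$, and for $p\in C^{k+1}(J)$,

$$
p\circ v_1-p\circ v_0=(v_1-v_0)\int_0^1p'\circ\big(v_0+\tau(v_1-v_0)\big)\,d\tau .
$$

So composition is $C^1$ on $C^{k+1}(J)\times V$, with derivative $(\dot p,\dot v)\mapsto\dot p\circ v+(p'\circ v)\dot v$. Also, $K$ maps $C^k$ functions supported in a fixed compact set boundedly into $C^k(A)$, because its kernel is locally integrable. Finally, $h\mapsto\rho_h$ is smooth, with derivative $h\mapsto-h/r$ at $0$. Therefore $N$ is $C^1$, and

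$$
N'(0)=L+Q .
$$

### The linearization

**Lemma 4.** *The operator $T=L+Q-\lambda_0$ on $X$ is Fredholm of index zero. Its kernel is spanned by a function $\varphi=B(r)\cos m\alpha$ with $B>0$ on $[b,1]$, and $\varphi\notin\operatorname{ran}T$.*

*Proof.* By the definitions of $D$ and $Q$,

$$
Th=Dh-(I-\Pi)K^\varepsilon(wh). \tag{9}
$$

The operator $D$ is invertible, and the last term is compact by the Arzelà–Ascoli theorem. So $T$ is Fredholm of index zero.

Define

$$
\varphi=\frac{K(wg_0\cos m\alpha)}{\omega-\lambda_0}=B(r)\cos m\alpha\in L^2(A),\qquad B(r)=\frac{\int K_m(r,s)g_0(s)\,d\mu(s)}{\omega(r)-\lambda_0}.
$$

By Lemma 2, $B$ has a positive lower bound on $[b,1]$. By Lemma 3, $B=g_0$ holds $\mu$-almost everywhere. Hence $L\varphi=\lambda_0\varphi$ on $A$, which says that $D\varphi=K^\varepsilon(w\varphi)$. The right side belongs to $X$. Since $D$ is bijective on $X$ and injective on $L^2(A)$, we get $\varphi\in X$. As $\Pi\varphi=0$, we have $Q\varphi=0$, and so $T\varphi=0$.

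Conversely, let $Th=0$. Since $\Pi$ commutes with $D$, applying $\Pi$ to (9) gives $D\Pi h=0$. Thus $\Pi h=0$, so $Qh=0$ and $Lh=\lambda_0h$. The cosine series of $h$ contains only the modes $n=m,2m,\dots$, and its coefficients satisfy $L_nh_n=\lambda_0h_n$. By Lemma 3, $w(h-c\varphi)=0$ for some $c\in\mathbb R$. Then

$$
(\omega-\lambda_0)(h-c\varphi)=K\big(w(h-c\varphi)\big)=0,
$$

so $h=c\varphi$.

Finally, $L$ is symmetric for the measure $w\,dx$, and $Qh$ is radial. Hence $\int(Th)\,\varphi\,w\,dx=0$ for every $h\in X$. Since $\int\varphi^2w\,dx>0$, the function $\varphi$ is not in the range of $T$. $\square$

## 4. Proof of Theorem 1

By Lemma 4 and the Crandall–Rabinowitz theorem, (8) has a continuous curve of solutions $(\lambda_\xi,h_\xi)$ through $(\lambda_0,0)$, with $h_\xi=\xi\varphi+o(\xi)$ in $X$. Put $\Theta_\xi=\Theta[h_\xi]$. We take $|\xi|$ small, so that in particular $\lambda_\xi>0$, and we drop the index $\xi$.

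**The equation.** On $A$, both $\Theta=f(\rho_h)$ and $K\Theta+\lambda r^2/2=G(\rho_h)$ are functions of $\rho_h$, so their gradients are parallel. Outside $A$ we have $\nabla\Theta=0$. This proves (2). The velocity $-K\nabla^\perp\Theta$ is of class $C^{k-1}$, and $\|u\|_{L^2}=\|\Theta\|_{L^2}<\infty$ by Plancherel's theorem.

**The level curves.** Along each ray in $A$, the function $\rho_h$ increases with positive derivative from below $b$ to above $1$. So the equation $\rho_h(Re^{i\alpha})=\rho$ defines $R(\alpha,\rho)$ on $\mathbb T\times[b,1]$. It has the symmetries of $h$, and $R_\rho>0$. By implicit differentiation, $R$ is $C^k$ and depends continuously on $h$ in that norm. Since $R^2-\rho^2=2h(Re^{i\alpha})$,

$$
R-\rho=\frac{2h(Re^{i\alpha})}{R+\rho}=\xi\,\rho^{-1}B(\rho)\cos m\alpha+o(\xi)\quad\text{in }C^k. \tag{10}
$$

Let $z=Re^{i\alpha}$. The map $(\rho,\alpha)\mapsto z$ has Jacobian $RR_\rho>0$, and its image contains the support of $\nabla\Theta$. Differentiating $\Theta(z)=f(\rho)$ in $\alpha$ and $\rho$ gives

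$$
RR_\rho\,\nabla^\perp\Theta(z)=f'(\rho)\,z_\alpha .
$$

So the integral in (3), with its factor $1/2\pi$, equals $(K\nabla^\perp\Theta)(z)$. By (8), the left side of (3) is therefore

$$
\partial_\alpha\Big(\frac\lambda2|z|^2+(K\Theta)(z)\Big)=\partial_\alpha\,G(\rho)=0 .
$$

This proves (b).

**Nontriviality.** Choose $\rho$ with $f'(\rho)<0$. As $f$ is monotone, the level set $\{\Theta=f(\rho)\}$ is exactly the $m$-fold symmetric curve $z(\cdot,\rho)$. By (10), this curve is not a circle for small $\xi\neq0$. So $\Theta$ is not radial. Since $\lambda>0$, the solution is not stationary. This completes (a).

**Smoothness.** If $f\in C^\infty$, then $G\in C^\infty(J)$. For small $\xi$, we have $G'=-\rho(\omega-\lambda)+(Qh)'<0$ on $J$. So (8) gives

$$
\Theta=(f\circ G^{-1})\Big(K\Theta+\frac\lambda2r^2\Big)\quad\text{on }A .
$$

Suppose that $\Theta\in H^j(\mathbb R^2)$ for some $j\ge2$, as is true for $j=2$. The Fourier multiplier of $\nabla K$ is bounded, so $K\Theta\in H^{j+1}_{\rm loc}$. Composition with a smooth function preserves this space, so $\Theta$ is locally $H^{j+1}$ in the interior of $A$. Outside a compact subset of that interior, $\Theta$ equals $\Theta_0\in C_c^\infty$. Hence $\Theta\in H^{j+1}(\mathbb R^2)$, and (c) follows by induction. $\blacksquare$

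**Remark.** The proof in [1] fixes the radial part of the branch by giving $R-\rho$ zero angular mean. That normalization is not part of the statement of its main theorem. Here the radial part is fixed by the choice of $G$ instead.
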